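# THE YANG-BAXTER RELATION FOR GENERALIZED QUANTUM GROUPS; A PROOF BY LOWEST TERMS

Claude

*Autonomous unpublished manuscript*

**Abstract.**

Frønsdal proved that a standard R-matrix on a generalized quantum group satisfies the Yang-Baxter relation if and only if its coefficients obey a linear recursion relation. He also proved that this recursion has exactly one solution once the "constants" have been divided out. A short proof of both statements is given, for all admissible values of the parameters.

The recursion implies that the two sides of the Yang-Baxter relation solve the same linear equation. The lowest term of their difference then commutes with every lowering generator, and therefore vanishes. No Hopf structure, quantum double or representation is used.

## 1. Introduction.

The Yang-Baxter relation
$$R_{12}R_{13}R_{23}=R_{23}R_{13}R_{12}\tag{1.1}$$
is cubic, yet its best known solutions are found by solving linear equations. Any construction of a universal R-matrix must explain why the linear equations suffice. The purpose of this paper is to make that explanation short.

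Frønsdal [F1] considered algebras $\mathcal A$ with Chevalley generators $H_a,e_\alpha,f_\alpha$, arbitrary parameters and no Serre relations, and series of the form
$$R=\exp(\varphi^{ab}H_a\otimes H_b)\Bigl(1+\sum_\alpha f_\alpha\otimes e_\alpha+\dots\Bigr).\tag{1.2}$$
His main result, Theorem 2 of [F1], says that (1.1) is equivalent to a linear recursion relation for the coefficients. His Theorem 7 extends this to a quotient $\mathcal A'$, on which the recursion always has a unique solution. The proof expands (1.1) in a double grading and cancels terms by an induction on partial sums. Existence is treated by means of a differential complex. See also [F2].

Two more conceptual routes are known. The first is Drinfeld's quantum double [D], as developed by Tanisaki [T] and Lusztig [L], and for arbitrary parameters by Angiono and Yamane [AY]. One constructs a coproduct $\Delta$ and a compatible pairing, passes both to the quotient, and evaluates $\Delta$ on the canonical element. This gives identities of the type $(\Delta\otimes1)R=R_{13}R_{23}$, and (1.1) follows from these and the intertwining property. The second route is that of Khoroshkin and Tolstoy [KT], whose result is the closest to the present one. For quantized Kac-Moody algebras they show that the intertwining property alone determines $R$ and implies these identities. They use singular vectors in tensor products of Verma modules, and the extremal projector.

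The proof below needs neither the coproduct identities nor the modules. It combines two old ideas. From Jimbo [J] it takes the observation that both sides of (1.1) intertwine the same operators. From the uniqueness proof for the quasi-R-matrix [L, Theorem 4.1.2] it takes the inspection of a lowest term, which replaces Jimbo's appeal to irreducibility. The contribution is their combination, applied directly to the difference of the two sides of (1.1).

The first result is Theorem 2, which is Theorem 2 of [F1]. Necessity is proved in Section 2 and sufficiency in Section 3. No pairing or differential calculus enters this proof.

The second result is Theorem 5, which is Theorem 7 of [F1]. Its corollary covers parameters in general position. Here we use a bilinear form, introduced in Section 4. The form, its kernel and the formula for $R$ in terms of its inverse are known [F2][FG]; what we need is proved afresh.

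Finally, Section 6 uses the same device to verify the first order deformations of [F1]. Their uniqueness and classical limits are separate questions and are not treated here.

## 2. Standard R-matrices.

**Definition 2.1.** Let $M,N$ be countable sets, and let $\varphi^{ab}$, $H_a(\alpha)$ be complex numbers, for $a,b\in M$ and $\alpha\in N$. Summing over $a,b$, put
$$K_\alpha=e^{\varphi^{ab}H_a(\alpha)H_b},\qquad L_\alpha=e^{-\varphi^{ab}H_aH_b(\alpha)},\qquad q_{\alpha\beta}=e^{-\varphi^{ab}H_a(\alpha)H_b(\beta)}.$$
If $M$ is infinite, the numerical sums are supposed absolutely convergent. As in [F1], we assume that $K_\alpha\ne L_\alpha$ for all $\alpha$.

Let $\mathcal A^0$ be the commutative algebra generated by the $H_a,K_\alpha^{\pm1},L_\alpha^{\pm1}$, in which distinct exponentials are linearly independent. Let $\tau_\alpha$ be its automorphism $H_a\mapsto H_a+H_a(\alpha)$. The algebra $\mathcal A$ is generated by $\mathcal A^0$ and elements $e_\alpha,f_\alpha$, with relations
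$$he_\alpha=e_\alpha\tau_\alpha(h),\qquad f_\alpha h=\tau_\alpha(h)f_\alpha,\qquad [e_\alpha,f_\beta]=\delta_{\alpha\beta}(K_\alpha-L_\alpha),\tag{2.1}$$
for $h\in\mathcal A^0$. Our $f_\alpha$ is the $e_{-\alpha}$ of [F1].

As usual, $\mathcal A=\mathcal A^-\otimes\mathcal A^0\otimes\mathcal A^+$, where $\mathcal A^+$ and $\mathcal A^-$ are free on the $e_\alpha$ and the $f_\alpha$. Indeed, by the diamond lemma [B], the reduced monomials of a terminating rewriting system form a basis if all ambiguities resolve. When (2.1) is used to move the $f$'s to the left and the $e$'s to the right, the only nontrivial ambiguity is $e_\alpha hf_\beta$. Both reductions give
$$f_\beta(\tau_\alpha^{-1}\tau_\beta^{-1}h)e_\alpha+\delta_{\alpha\beta}(K_\alpha-L_\alpha)\tau_\alpha^{-1}h.$$
Since $K_\gamma$ and $L_\gamma$ are linearly independent, it follows that
$$K_\gamma x=yL_\gamma\ \Rightarrow\ x=y=0,\qquad uK_\gamma=L_\gamma u'\ \Rightarrow\ u=u'=0,\tag{2.2}$$
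for $x,y\in\mathcal A^+$ and $u,u'\in\mathcal A^-$.

Give $e_\alpha$, $f_\alpha$ and $\mathcal A^0$ the multidegrees $\alpha$, $-\alpha$ and $0$, in the free Abelian group on $N$. For a word $w=\alpha_1\dots\alpha_n$ write $e_w=e_{\alpha_1}\cdots e_{\alpha_n}$ and $f_w=f_{\alpha_1}\cdots f_{\alpha_n}$. The word has *content* $\mu=\sum\alpha_i$ and *degree* $|\mu|=n$. The words of content $\mu$ span finite dimensional spaces $\mathcal A^\pm_\mu$.

**Definition 2.2.** A standard R-matrix is a formal series
$$R=R^0T,\qquad R^0=\exp(\varphi^{ab}H_a\otimes H_b),\qquad T=\sum_w f_w\otimes t_w,\tag{2.3}$$
where $t_w\in\mathcal A^+_\mu$ for $w$ of content $\mu$, with $t_\emptyset=1$ and $t_\alpha=e_\alpha$.

The factor $R^0$ commutes with $\mathcal A^0\otimes\mathcal A^0$, and
$$\begin{aligned}(f_\alpha\otimes1)R^0&=R^0(f_\alpha\otimes K_\alpha),&(1\otimes f_\alpha)R^0&=R^0(L_\alpha^{-1}\otimes f_\alpha),\\ (e_\alpha\otimes1)R^0&=R^0(e_\alpha\otimes K_\alpha^{-1}),&(1\otimes e_\alpha)R^0&=R^0(L_\alpha\otimes e_\alpha).\end{aligned}\tag{2.4}$$
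These rules respect (2.1), so the $R^0_{ij}$ can be adjoined to $\mathcal A^{\otimes3}$ as commuting invertible symbols. Identities between series are read separately in each triple of multidegrees, where they involve only finite sums.

Every term of $T$ has total multidegree zero. Hence $R$ commutes with $K_\gamma\otimes K_\gamma$ and $L_\gamma\otimes L_\gamma$, and $R_{12}$ commutes with
$$C:=R^0_{13}R^0_{23}.$$

**Theorem 2.** *A standard R-matrix on $\mathcal A$ satisfies (1.1) if and only if, for all $\gamma$ and all nonempty words,*
$$[t_{\alpha_1\dots\alpha_n},f_\gamma]=\delta_{\gamma\alpha_1}K_\gamma\,t_{\alpha_2\dots\alpha_n}-\delta_{\gamma\alpha_n}t_{\alpha_1\dots\alpha_{n-1}}L_\gamma.\tag{2.5}$$

**Proof.** (First part.) The relations (2.5) are the coefficients of the $f_w$, in the first space, in
$$[T,1\otimes f_\gamma]=(f_\gamma\otimes K_\gamma)T-T(f_\gamma\otimes L_\gamma).\tag{2.6}$$
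By (2.4), this is the same as
$$R\,(f_\gamma\otimes L_\gamma+1\otimes f_\gamma)=(f_\gamma\otimes1+L_\gamma\otimes f_\gamma)\,R.\tag{2.7}$$

Move the exponentials to the left in $R_{13}R_{23}=CU$ and $R_{23}R_{13}=CU'$. By (2.4), the entries of $U$ and $U'$ in the third space belong to $\mathcal A^+$, and
$$U=1+\sum_\gamma(f_\gamma\otimes L_\gamma+1\otimes f_\gamma)\otimes e_\gamma+\dots,\qquad U'=1+\sum_\gamma(f_\gamma\otimes1+L_\gamma\otimes f_\gamma)\otimes e_\gamma+\dots,$$
where the dots have degree at least two in that space. Thus
$$Y:=R_{12}R_{13}R_{23}-R_{23}R_{13}R_{12}=CP,\qquad P=R_{12}U-U'R_{12}.\tag{2.8}$$

Let $P_\nu$ be the part of $P$ whose third entry lies in $\mathcal A^+_\nu$. Then $P_0=0$, and $P_\gamma=Z_\gamma\otimes e_\gamma$, where $Z_\gamma$ is the difference of the two sides of (2.7). So $Y=0$ implies (2.7). The converse is proved in the next section.

## 3. Completion of the Proof of Theorem 2.

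Consider the following condition.

**(N)** *For $\nu\neq0$, no nonzero element of $\mathcal A^+_\nu$ commutes with all the $f_\gamma$.*

**Proposition 3.1.** *If (2.7) and (N) hold, then $Y=0$.*

**Proof.** Fix $\gamma$, and write $f_i,L_i$ for $f_\gamma,L_\gamma$ placed in the $i$-th space. For each ordering $ijk$ of $123$ put
$$F_{ijk}=f_iL_jL_k+f_jL_k+f_k.$$
This can be grouped as $(f_iL_j+f_j)L_k+f_k$, or as $f_iL_jL_k+(f_jL_k+f_k)$. Therefore (2.7) gives
$$R_{ij}F_{ijk}=F_{jik}R_{ij},\qquad R_{jk}F_{ijk}=F_{ikj}R_{jk}.$$
Pull $F_{123}$ through the two sides of (1.1), from right to left. Its indices change along the two paths
$$123\to132\to312\to321,\qquad 123\to213\to231\to321.\tag{3.1}$$
The end points agree, so
$$YF_{123}=F_{321}Y.\tag{3.2}$$

Suppose that $Y\neq0$, and choose $P_\nu\ne0$ with $|\nu|$ minimal. Then $\nu\neq0$. Take the part of (3.2) that has multidegree $\nu-\gamma$ in the third space. The terms with $f_1$ or $f_2$ involve $P_{\nu-\gamma}$, which is zero. What remains is
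$$CP_\nu f_3=f_3L_1L_2\,CP_\nu=Cf_3P_\nu,$$
the last equality by (2.4). Thus $P_\nu$ commutes with $1\otimes1\otimes f_\gamma$ for every $\gamma$. By (N), $P_\nu=0$, a contradiction. ∎

**Proposition 3.2.** *On $\mathcal A$, the recursion (2.5) implies (N).*

**Proof.** We show at the same time, by induction on $|\nu|$, that the $t_w$ with $w$ of content $\nu$ form a basis of $\mathcal A^+_\nu$. This is clear for $\nu=0$.

Let $\nu\ne0$, and suppose that $x=\sum c_wt_w$ commutes with all the $f_\gamma$. By (2.5),
$$K_\gamma\sum_vc_{\gamma v}t_v=\sum_vc_{v\gamma}t_v\,L_\gamma,$$
where $v$ runs over the words of content $\nu-\gamma$. By (2.2) and the induction hypothesis, all $c_{\gamma v}$ vanish. Every $w$ begins with some $\gamma$, so all $c_w$ vanish.

Taking $x=0$ shows that the $t_w$ are independent. Their number is $\dim\mathcal A^+_\nu$, so they form a basis. The same calculation now proves (N). ∎

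Theorem 2 is proved.

**Remark.** The first part of the proof and Proposition 3.1 do not use the freeness of $\mathcal A^\pm$. They hold, with (2.6) as the form of the recursion, in any graded quotient of $\mathcal A$ in which the $e_\gamma$ are nonzero.

## 4. Derivatives and Constants.

Let $w=\alpha_1\dots\alpha_n$, and let $w^k$ be $w$ with its $k$-th letter removed. Summing over the positions $k$ with $\alpha_k=\gamma$, define
$$\begin{aligned}\partial_\gamma e_w&=\sum_k\Bigl(\prod_{j<k}q_{\gamma\alpha_j}\Bigr)e_{w^k},&\partial'_\gamma e_w&=\sum_k\Bigl(\prod_{j>k}q_{\alpha_j\gamma}\Bigr)e_{w^k},\\ \partial_\gamma f_w&=\sum_k\Bigl(\prod_{j<k}q_{\alpha_j\gamma}\Bigr)f_{w^k},&\partial'_\gamma f_w&=\sum_k\Bigl(\prod_{j>k}q_{\gamma\alpha_j}\Bigr)f_{w^k}.\end{aligned}\tag{4.1}$$
These are the left and right derivatives of [F1]. Expanding a commutator letter by letter gives
$$[x,f_\gamma]=K_\gamma\,\partial_\gamma x-(\partial'_\gamma x)L_\gamma,\qquad[e_\gamma,u]=(\partial'_\gamma u)K_\gamma-L_\gamma\,\partial_\gamma u,\tag{4.2}$$
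for $x\in\mathcal A^+$ and $u\in\mathcal A^-$. A *constant*, for one of the four families (4.1), is a homogeneous element of positive degree that is killed by every operator of that family.

**Definition 4.** The bilinear form $S$ on $\mathcal A^-\times\mathcal A^+$ pairs words of different content to zero. On words of equal content,
$$S(f_{\alpha_1\dots\alpha_n},e_{\beta_1\dots\beta_n})=\sum_\pi\ \prod_{i<j,\ \pi(i)>\pi(j)}q_{\alpha_i\alpha_j},$$
summed over the permutations $\pi$ with $\beta_{\pi(i)}=\alpha_i$ for all $i$. Let $I^\pm\subset\mathcal A^\pm$ be the two kernels of $S$, and put $B^\pm=\mathcal A^\pm/I^\pm$.

Like a determinant, this sum can be expanded along the first or last letter of either word. Sorting its terms by the partner of that letter gives
$$\begin{aligned}S(f_\gamma u,x)&=S(u,\partial_\gamma x),&S(uf_\gamma,x)&=S(u,\partial'_\gamma x),\\ S(u,e_\gamma x)&=S(\partial_\gamma u,x),&S(u,xe_\gamma)&=S(\partial'_\gamma u,x).\end{aligned}\tag{4.3}$$

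**Proposition 4.1.** *The $I^\pm$ are graded two-sided ideals, stable under the derivatives, and zero in degrees $0$ and $1$. The quotients $B^\pm$ have no nonzero constants, for any of the four families.*

**Proof.** In degrees $0$ and $1$ the matrix of $S$ is the identity. The rest is read off from (4.3). For instance, if $x\in I^+$, then the first line shows that $\partial_\gamma x,\partial'_\gamma x\in I^+$, and the second that $e_\gamma x,xe_\gamma\in I^+$. If $x$ has positive degree and all $\partial_\gamma x\in I^+$, then $S(f_\gamma u,x)=0$ for all $\gamma$ and $u$, so $x\in I^+$. ∎

The next proposition serves only to identify $I^\pm$ with the ideals named in [F1]. It was obtained in [FG] from a Taylor formula, and the idea of the proof comes from there.

**Proposition 4.2.** *Each of $I^\pm$ is generated by the constants for $\partial$, and also by the constants for $\partial'$.*

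**Proof.** Reversing words, or exchanging $e$ with $f$, permutes the four cases if $q$ is transposed at the same time. So it is enough to treat $\partial$ on $\mathcal A^+$. Let $J$ be the left ideal generated by the constants. By Proposition 4.1, $J\subset I^+$.

Define $D_u$, linear in $u\in\mathcal A^-$, by $D_{f_w}=\partial_{\alpha_n}\cdots\partial_{\alpha_1}$. By (4.3), $D_ux=S(u,x)$ when $u$ and $x$ have the same degree. For homogeneous $u$, (4.1) gives
$$D_u(e_\alpha x)=D_{\partial_\alpha u}\,x+c\,e_\alpha D_ux,$$
with a scalar $c$. Since $I^-$ is stable under $\partial_\alpha$, and $D_u1=S(u,1)$, induction on the degree of $x$ shows that $D_u=0$ for all $u\in I^-$.

We claim that a homogeneous $x\in I^+$ lies in $J$ if all its derivatives of order $m$ vanish. This suffices, since the hypothesis holds for large $m$. The case $m=0$ is trivial.

Suppose that the derivatives of order $m+1$ vanish. Let $u_r,x_r$ be homogeneous representatives of dual bases of $B^-,B^+$ in degree $m$. The elements $k_r=D_{u_r}x$ lie in $I^+$ and are killed by every $\partial_\gamma$, so they are constants. Almost all of them are zero. Put $y=\sum x_rk_r\in J$. If $u$ has degree $m$, then $u-\sum S(u,x_r)u_r\in I^-$, and therefore
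$$D_ux=\sum S(u,x_r)k_r=\sum(D_ux_r)k_r=D_uy.$$
So the derivatives of order $m$ of $x-y\in I^+$ vanish, and the claim follows by induction. ∎

## 5. The R-matrix on the Quotient.

Let $I\subset\mathcal A$ be the ideal generated by the constants of $\mathcal A^+$ and $\mathcal A^-$, and put $\mathcal A'=\mathcal A/I$. By (4.2) and Proposition 4.1, the space $I^-\mathcal A^0\mathcal A^++\mathcal A^-\mathcal A^0I^+$ is a two-sided ideal. By Proposition 4.2 it equals $I$. Hence
$$\mathcal A'=B^-\otimes\mathcal A^0\otimes B^+,$$
and (2.2) and (4.2) remain true in $\mathcal A'$. A standard R-matrix on $\mathcal A'$ is the image of one on $\mathcal A$.

**Theorem 5.** *For a standard R-matrix $R=R^0T$ on $\mathcal A'$, the Yang-Baxter relation is equivalent to each one of the following six relations, imposed for all $\gamma$:*
$$[T,1\otimes f_\gamma]=(f_\gamma\otimes K_\gamma)T-T(f_\gamma\otimes L_\gamma),\tag{5.1}$$
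$$[e_\gamma\otimes1,T]=T(K_\gamma\otimes e_\gamma)-(L_\gamma\otimes e_\gamma)T,\tag{5.2}$$
$$(1\otimes\partial_\gamma)T=(f_\gamma\otimes1)T,\qquad(1\otimes\partial'_\gamma)T=T(f_\gamma\otimes1),\tag{5.3}$$
$$(\partial_\gamma\otimes1)T=(1\otimes e_\gamma)T,\qquad(\partial'_\gamma\otimes1)T=T(1\otimes e_\gamma).\tag{5.4}$$
*There is exactly one solution, namely $T=\sum u_r\otimes x_r$, where $u_r,x_r$ are homogeneous bases of $B^-,B^+$, dual with respect to $S$.*

**Proof.** This $T$ is standard, since $S$ is the identity in degrees $0$ and $1$. Pair the second space of (5.3) with $u\in B^-$. By (4.3), both sides of the first equation become $f_\gamma u$, and both sides of the second become $uf_\gamma$. Pairing the first space of (5.4) with $x\in B^+$ gives $e_\gamma x$ and $xe_\gamma$ in the same way. So (5.3) and (5.4) hold. By (4.2), they imply (5.1) and (5.2).

Now take two standard solutions of any one of the six relations. If they differ, a component of lowest degree in their difference has positive degree and is a constant in one of the two spaces. For (5.1) and (5.2) this uses (4.2) and (2.2). It contradicts Proposition 4.1. Thus each relation has the above $T$ as its only standard solution.

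Finally, (N) holds in $\mathcal A'$, by (4.2), (2.2) and Proposition 4.1. By the Remark in Section 3, the Yang-Baxter relation is equivalent to (5.1). ∎

**Corollary 5.** *A standard R-matrix satisfying (1.1) exists on $\mathcal A$ itself if and only if $I=0$, and it is then unique. This is the case for parameters in general position.*

**Proof.** If $I=0$, apply Theorem 5. Conversely, a solution on $\mathcal A$ implies (N), by Theorem 2 and Proposition 3.2. A nonzero homogeneous element of $I^+$ of lowest degree would be killed by all $\partial_\gamma$ and $\partial'_\gamma$, and so would violate (N). Hence $I^+=0$. The matrix $S_\mu$ of $S$ on words of content $\mu$ is square, so $I^-=0$ as well.

The condition $I=0$ says that all $\det S_\mu\neq0$. Each determinant is a polynomial in the $q_{\alpha\beta}$, equal to $1$ at $q=0$. It is not identically zero in the original parameters either: a single nonzero entry $\varphi^{aa}=s$, with all $H_a(\alpha)=1$, gives $q_{\alpha\beta}=e^{-s}\to0$ as $s\to\infty$. So only countably many hypersurfaces are excluded. ∎

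## 6. First Order Deformations.

The two paths (3.1) also replace the ten-step verification in Section 10 of [F1]. That the deformation has the form of a twist was observed in [F2].

**Proposition 6.** *Let $R$ be the R-matrix of Theorem 5, and suppose that $K_\sigma=L_\rho$. Put $g=L_\rho^{-1}$, $\xi=ge_\sigma$, $\eta=gf_\rho$, and*
$$R^\epsilon=R+\epsilon\bigl(R(\xi\otimes\eta)-(\eta\otimes\xi)R\bigr).$$
*Then $R^\epsilon$ satisfies (1.1) modulo $\epsilon^2$.*

**Proof.** By (2.4), relation (5.2) reads
$$R(e_\sigma\otimes1+K_\sigma\otimes e_\sigma)=(e_\sigma\otimes K_\sigma+1\otimes e_\sigma)R.$$
Multiply this, and (2.7) for $\gamma=\rho$, by $g\otimes g$. With subscripts denoting spaces, we get
$$R_{ij}(\xi_ig_j+\xi_j)=(\xi_jg_i+\xi_i)R_{ij},\qquad R_{ij}(\eta_i+g_i\eta_j)=(\eta_j+g_j\eta_i)R_{ij}.$$
Put $G_{ijk}=1+\epsilon(\xi_i\eta_j+\xi_ig_j\eta_k+\xi_j\eta_k)$. Grouping the terms that contain $\eta_k$, or those that contain $\xi_i$, gives, modulo $\epsilon^2$,
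$$R^\epsilon_{ij}=G_{jik}^{-1}R_{ij}G_{ijk},\qquad R^\epsilon_{jk}=G_{ikj}^{-1}R_{jk}G_{ijk}.$$
Along either path in (3.1) the intermediate factors $G$ cancel. The difference of the two sides of (1.1) for $R^\epsilon$ is therefore $G_{321}^{-1}YG_{123}=0$. ∎
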